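\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sH}{\lVert H\rVert}
\newcommand{\kv}{\kappa_v}
\newcommand{\ke}{\kappa_e}
\newcommand{\ESat}{\textsf{EdgeSat}}
\newcommand{\VN}{\textsf{VertexNeigh}}
\newcommand{\ADJ}{\textsf{Adj}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\rt}{\operatorname{root}}
\newcommand{\own}{\operatorname{own}}
\newcommand{\run}[1]{\medskip\noindent\underline{#1}}

\title{Linear Preprocessing and Triple-Logarithmic Queries\\
for Bidegenerate Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

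\begin{document}
\maketitle

\begin{abstract}
Bressan, Clemente, Fumagalli, Paul-Pena and Seshadhri showed that a hypergraph $H$ of bidegeneracy $\kappa$ can be preprocessed in time $O(\sH\kappa^{t-1}\log^{t+2}\sH)$ so that the hyperedges satisfying a Boolean condition on $t$ vertices can be counted in time $O(\kappa\log^{t+2}\sH)$. We reduce the preprocessing to expected time $O(\sH\kappa^{t-1})$ and the query time to $O(\kappa+\log\log\log\sH)$. For conditions of arbitrary length, and for neighborhood counting, we replace their factor $\log^{O(\kappa)}\sH$ by essentially $2^\kappa$. For listing and sampling neighbors, the dependence on $\kappa$ becomes polynomial.

We also determine the optimal trade-off between counting time and space measured in the numbers $n,m$ of vertices and edges, up to polylogarithmic factors in space. For bounded bidegeneracy and space $(n+m)\log^{O(1)}n$, the optimal time is $\Theta(\log\log n)$, unconditionally.

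Our data structures rest on the observation that the intervals produced by peeling $H$ are never split later on. This turns a $t$-dimensional search into a search along a single time axis.
\end{abstract}

\section{Introduction}

A hypergraph $H=(V,E)$ is a family of $m$ subsets, called edges, of a set of $n$ vertices. We write $\sH=n+m+\sum_e|e|$ for its size. Many basic questions about $H$ reduce to one of two primitives or to their duals~\cite{BCFPS}.
\begin{itemize}
\item \ESat: given a Boolean formula $\varphi$ in variables $x_v$, $v\in V$, find the edges whose incidence vectors satisfy $\varphi$. Partial match is a special case. So is \ADJ, which asks whether two vertices lie in a common edge.
\item \VN: given $v$, find the set $N(v)$ of vertices that share an edge with $v$.
\end{itemize}
Each has three versions. \emph{Counting} returns the total weight of the solutions, for nonnegative integer weights fixed in advance. \emph{Sampling} draws a solution proportionally to its weight. \emph{Listing} outputs all solutions with small delay after a setup phase.

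Bressan, Clemente, Fumagalli, Paul-Pena and Seshadhri~\cite{BCFPS} identified a broad class of hypergraphs on which these primitives are fast. View $H$ as its incidence matrix, with a row per vertex and a column per edge. Call two equal rows, or two equal columns, \emph{twins}.

\begin{definition}[\cite{BCFPS}]
$H$ is \emph{$(\kv,\ke)$-bidegenerate} if every nonempty submatrix without twins has a row with at most $\kv$ ones or a column with at most $\ke$ ones. It is \emph{$\kappa$-bidegenerate} if this holds with $\kv=\ke=\kappa$.
\end{definition}

The data structures of~\cite{BCFPS} use orthogonal range searching and box stabbing, and lose a logarithmic factor for each dimension. The dimension grows with the length of the query or with $\kappa$. We show that this loss is unnecessary.

\subsection{Results}

The input is a $(\kv,\ke)$-bidegenerate hypergraph together with upper bounds $\kv,\ke\ge1$. We use a word RAM whose words can hold an address and the total weight. Preprocessing is Las Vegas, and its running times are expectations. Counting and listing are deterministic, with worst-case bounds. Logarithms are binary, and iterated logarithms in running times are taken to be at least $1$.

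\run{The \ESat\ primitive.}
For a fixed number $t$ of variables, \cite[Theorem 1.2]{BCFPS} gives preprocessing time $O(\sH\kappa^{t-1}\log^{t+2}\sH)$ and query time $O(\kappa\log^{t+2}\sH)$. Our main result improves both bounds, for all three versions.

\begin{theorem}\label{thm:main}
For every fixed $t\ge1$ there is a data structure for \ESat\ queries on at most $t$ variables, given by their truth tables, with the following guarantees.
\begin{itemize}
\item Preprocessing: $O(\sH\,\ke^{t-1})$.
\item Counting: $O(\kv+\log\log\log\sH)$.
\item Listing: constant delay after a setup of time $O(\kv+\log\log\sH)$.
\item Sampling: $O(\kv+\log\sH\log\log\sH)$.
\end{itemize}
\end{theorem}

For bounded bidegeneracy the preprocessing is linear, and $t$ no longer appears in the exponent of a logarithm. The preprocessing can be made deterministic in time $O(\sH\log^{1.5}\sH+\sH\ke^{t-1}\log\sH)$; see Section~\ref{sec:list}.

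For formulas of arbitrary length, \cite[Theorem 1.3]{BCFPS} gives preprocessing time $\sH\log^{O(\kappa)}\sH$ and query time $\kappa^{O(|\varphi|)}\log^{O(\kappa)}\sH$. Write $\binom{t}{\le\kappa}=\sum_{i\le\kappa}\binom ti$, which is at most $\min\{2^t,(t+1)^\kappa\}$.

\begin{theorem}\label{thm:any}
There is a data structure for all \ESat\ queries with the following guarantees.
\begin{itemize}
\item Preprocessing: $\ke^{O(1)}2^{\ke}\sH$.
\item Counting, for a formula $\varphi$ on $t$ variables: $|\varphi|^{O(1)}\bigl(\kv+\binom{t}{\le\ke}\log\log\log\sH\bigr)$.
\item Sampling: the same bound, with $\log\sH\log\log\sH$ in place of $\log\log\log\sH$.
\end{itemize}
\end{theorem}

For bounded bidegeneracy, the query time is now polynomial in $|\varphi|$ instead of exponential.

\run{The \VN\ primitive.}
Here \cite[Theorem 1.4]{BCFPS} gives preprocessing time $\sH\log^{O(\kappa)}\sH$ and query time $(\kappa\log\sH)^{O(\kappa)}$, and lists with logarithmic delay.

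\begin{theorem}\label{thm:neigh}
There is a data structure for \VN\ with the following guarantees.
\begin{itemize}
\item After preprocessing in time $O(\kv\ke\sH)$, it lists with delay $O(\kv)$ and no setup, and samples in expected time $O(\kv^2+\kv\log\sH)$.
\item After further preprocessing in time $\kv^{O(1)}2^{\kv}(\sH+n\log\log\log\sH)$, it counts in time $O(1)$.
\end{itemize}
\end{theorem}

In particular, the Gaifman graph $G_H$, which joins the vertices that share an edge, can be computed in expected time $O(\kv\ke\sH+\kv|E(G_H)|)$.

\paragraph{Lower bounds.}
Under the Orthogonal Vectors Conjecture, the exponential factors in Theorems~\ref{thm:any} and~\ref{thm:neigh} cannot be replaced by subexponential ones~\cite[Theorem 1.5]{BCFPS}. We complement this with an unconditional bound. A hypergraph of bounded bidegeneracy has a description of $O(n+m)$ words, which can be far less than $\sH$. When space is measured against that description, we obtain the whole trade-off.

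\begin{theorem}\label{thm:tradeoff}
Fix $t,\kappa\ge2$, and let $1\le\gamma\le\log n$. A $\kappa$-bidegenerate hypergraph can be stored in $O((n+m)2^\gamma\log n)$ words so that counting queries on $t$ variables take time
\[
O\bigl(\log(2+(\log n)/\gamma)\bigr).
\]
Conversely, consider a cell-probe data structure with $(n+m)2^\gamma\log^{O(1)}n$ cells of $O(\log n)$ bits and deterministic queries. It needs $\Omega(\log(2+(\log n)/\gamma))$ probes, even for \ADJ\ and even if $m=O(n\log n)$.
\end{theorem}

For polynomially related $n$ and $m$, constant query time is therefore possible with space $(n+m)^{1+\varepsilon}$ and impossible with space $(n+m)^{1+o(1)}$.

\paragraph{What is not settled.}
The hard instances for Theorem~\ref{thm:tradeoff} have $\sH$ much larger than $n+m$. We do not know whether the triple logarithm in Theorem~\ref{thm:main} can be replaced by a constant. Also, our constant-delay listing needs $t$ in advance. Without it, our delay equals the sampling time of Theorem~\ref{thm:any}, whereas \cite[Theorem 1.3]{BCFPS} keeps constant delay at its higher preprocessing and setup cost.

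\subsection{Related work}

The peeling process of Section~\ref{sec:rep}, and the split of $N(v)$ into two parts in Section~\ref{sec:neigh}, come from~\cite{BCFPS}. The refined analysis of range trees in~\cite{BHM} turns a factor $\log^{O(\kappa)}\sH$ into $2^{O(\kappa)}\sH^{\varepsilon}$, but does not give linear preprocessing.

When the incidence graph is degenerate, peeling needs no merges. In that setting Drange, Greaves, Muzi and Reidl~\cite{DGMR} count the traces on a query set by M\"obius inversion, followed by a correction for a few exceptional vertices; see also~\cite{ADGLR}. Section~\ref{sec:sat} follows their outline. Inclusion--exclusion is used for neighborhoods in hypergraphs of bounded degree in~\cite{BCF}.

Sequences of coarsening partitions are central to twin-width, where matrix entries can be queried in time $O(\log\log n)$ from a compact representation~\cite{PSZ}. Point location among fat boxes takes doubly logarithmic time in every fixed dimension~\cite{IL}. Our boxes need not be fat. We borrow two ideas from longest prefix matching: prefix expansion~\cite{SV} and binary search on prefix lengths~\cite{WVTP}. Our listing algorithm adapts the shortcut pointers of Kazana and Segoufin~\cite{KS}. The lower bound is a reduction from the predecessor lower bound of P\u{a}tra\c{s}cu and Thorup~\cite{PT06}.

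\subsection{Main ideas}

\run{One time axis.}
Peeling describes most incidences of an edge by a few blocks of vertices. Read the edges in the order in which they are peeled. A later block never splits an earlier one, so at each moment the query vertices have a single tuple of current blocks. We only have to add up the edges met by this tuple as it grows.

\run{Paying with the input size.}
An edge with a block of size $\mu$ contributes $\mu$ to $\sH$, so we can afford to store it $\mu^{1/4}$ times. This lets us group block sizes into $O(\log\log\sH)$ bands. As long as no query vertex changes band, the relevant edges form a suffix of one stored list. We then store partial sums at the moments when bands change. Binary search finds the first stored sum in $O(\log\log\log\sH)$ steps.

\run{Transposing for neighborhoods.}
Counting the hard part of $N(v)$ among the vertices peeled after $v$ amounts to a query on the dual hypergraph. This computation is linear in the weights. Running it backwards counts the neighbors peeled before $v$.

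\subsection{Organization}
Section~\ref{sec:rep} constructs our representation of $H$, and Section~\ref{sec:stab} gives the central data structure. Section~\ref{sec:sat} proves Theorems~\ref{thm:main} and~\ref{thm:any}, Section~\ref{sec:neigh} proves Theorem~\ref{thm:neigh}, and Section~\ref{sec:lb} proves Theorem~\ref{thm:tradeoff}.

\section{Coarsening representations}\label{sec:rep}

We use the following standard structures. Each takes linear space and is built in expected linear time, from sorted input in the last two cases.
\begin{itemize}
\item A static dictionary with worst-case lookup time $O(k)$ for keys of $k$ words~\cite{FKS}.
\item Lowest common ancestors in a forest in time $O(1)$~\cite{BFC}.
\item Predecessor search among $O(\log\sH)$ one-word integers in time $O(1)$~\cite{PT14}.
\item Predecessor search in a subset of $[M]$ in time $O(\log\log M)$~\cite{Wil}.
\end{itemize}

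\begin{definition}
A \emph{coarsening system} of width $\kappa$ over the \emph{points} $[n]$ is a sequence $\pi_1,\dots,\pi_M$. Each $\pi_\tau$ is a family of at most $\kappa$ disjoint nonempty intervals of $[n]$, called \emph{blocks}, and
\begin{equation}\label{eq:C}
\sigma\le\tau,\quad x\in\pi_\sigma,\quad y\in\pi_\tau\qquad\Longrightarrow\qquad x\subseteq y\ \text{ or }\ x\cap y=\emptyset .
\end{equation}
We call the indices \emph{times} and put $U_\tau=\bigcup\pi_\tau$. The \emph{size} of the system is $Z=n+M+\sum_\tau|U_\tau|$.
\end{definition}

\begin{definition}
A \emph{coarsening representation} of $H$ orders $V$ and $E$ and cuts each into intervals, called \emph{groups}. It has a coarsening system of width $\ke$ over $V$, whose times are the edge groups in order, and one of width $\kv$ over $E$, whose times are the vertex groups in order. For a vertex or edge $z$, write $\pi(z)$ and $U(z)$ for the blocks of its group and their union. We require:
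\begin{itemize}
\item[(R1)] $v\in e$ if and only if $v\in U(e)$ or $e\in U(v)$.
\item[(R2)] Every block lies inside one group.
\item[(R3)] If $v\le u$, $v\in e$ and $e\in U(u)$, then $e\in U(v)$.
\end{itemize}
\end{definition}

By (R1), both systems have size $O(\sH)$. The \emph{weight} $w_\tau$ of a time is the total weight of its group.

\subsection{From bidegeneracy to coarsening representations}

\begin{theorem}\label{thm:rep}
A coarsening representation of $H$ can be computed in expected time $O(\sH)$.
\end{theorem}

\begin{proof}
We run the peeling process of~\cite{BCFPS}. A \emph{line} is a row or a column. Every live line carries a list, which initially holds its own vertex or edge. If there are twin lines, delete one and append its list to that of the other. Otherwise, pick a row with at most $\kv$ ones or a column with at most $\ke$ ones. Its list becomes a group, the lists of the lines in which it has ones become the blocks of this group, and the line is deleted. The live matrix is always a submatrix of the original, so a step is available until nothing is left. Order $V$ and $E$ by concatenating the groups in order of creation.

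\run{Correctness.}
Lists change only by concatenation. Hence blocks are intervals, and \eqref{eq:C} and (R2) hold. By induction, the entry at a live row and a live column equals the original entry for every vertex and edge in their lists. Suppose the group of $v$ is created before that of $e$. Then $v\notin U(e)$, and $v\in e$ exactly when $e\in U(v)$. The other case is symmetric, which proves (R1). In (R3), the group of $u$ is created before that of $e$, and so is the group of $v$. Thus $e\in U(v)$.

\run{Running time.}
Store the matrix as doubly linked sparse lines, and keep a stack of the lines with few enough ones. Deleting a line costs $O(1)$ plus its number of ones, which sums to $O(\sH)$.

To find twins, give each line a random label of $\lceil c\log\sH\rceil$ bits, for a large constant $c$. The fingerprint of a line is the XOR of the labels of the positions of its ones. Keep the rows, and separately the columns, in a hash table by fingerprint, together with a queue of the repeated fingerprints. Deleting a one updates this in expected time $O(1)$. Twins always have equal fingerprints. Before merging two lines, compare them entry by entry, charging the cost to the deleted line. Restart if they differ.

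Break all ties by order of insertion. Until two different lines get equal fingerprints, the execution then agrees with one that does not depend on the labels. That execution sees $O(\sH)$ versions of lines, so a restart has probability $O(\sH^{2-c})$.
\end{proof}

\subsection{The forest of classes}

Fix a coarsening system. Its \emph{classes} are the blocks and the singletons. By \eqref{eq:C} they form a forest under inclusion, with fewer than $2n$ nodes. It is built in time $O(Z)$ by radix sorting the intervals. The paths from all points to their roots have total length at most $Z$.

The \emph{birth time} $b(x)$ is $0$ for a singleton, and otherwise is the first $\tau$ with $x\in\pi_\tau$. If $x\subsetneq y$, then \eqref{eq:C} shows that $b(x)<b(y)$ and that $x$ occurs in no $\pi_\tau$ with $\tau\ge b(y)$. Hence the maximal classes born by time $\tau$ form a partition $\cP_\tau$ of the points, and $\pi_\tau\subseteq\cP_\tau$. These partitions get coarser with time. Write $a[\tau]$ for the class of $\cP_\tau$ containing the point $a$.

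\begin{lemma}\label{lem:names}
Classes can be given one-word \emph{names} that are distinct within each $\cP_\tau$, so that the following holds. After expected time $O(Z)$, and in space $O(n\log n+M\kappa)$, one can find in time $O(1)$ the name of $a[\tau]$ and the block of $\pi_\tau$ containing $a$, if there is one.
\end{lemma}

\begin{proof}
Join each internal class to a largest child. This splits the forest into paths, and we name each class by its path. Disjoint classes get different names. The path from $a$ to its root meets at most $1+\log n$ of these paths, since the size at least doubles at each change. Store for $a$ the times at which it enters them, with constant-time predecessor search. This gives the name of $a[\tau]$. Finally, keep a dictionary of the pairs $(\tau,\text{name of }x)$ for $x\in\pi_\tau$.
\end{proof}

\section{Stabbing a coarsening system}\label{sec:stab}

Fix a weighted coarsening system of width $\kappa$ and size $Z$, and an \emph{arity} $k$ with $1\le k\le\kappa$. A \emph{record} $(\sigma;x_1,\dots,x_k)$ consists of a time $\sigma$ and $k$ distinct blocks of $\pi_\sigma$, from left to right. Its weight is $w_\sigma$. A query is an increasing tuple of points $A=(a_1,\dots,a_k)$. Put $A[\sigma]=(a_1[\sigma],\dots,a_k[\sigma])$. The record \emph{matches} $A$ if $a_i\in x_i$ for all $i$, that is, if $A[\sigma]=(x_1,\dots,x_k)$.

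For $0\le\tau\le M+1$, let $F(A,\tau)$ be the total weight of the records of time at least $\tau$ that match $A$. Call $\tau$ \emph{native} to $A$ in each of these cases:
\begin{itemize}
\item $\tau=M+1$;
\item $\tau=b(y)$ for a class $y$ that contains a point of $A$ and is supplied with the query;
\item some record of time $\tau$ matches $A$.
\end{itemize}

\begin{theorem}\label{thm:stab}
In expected time $O\bigl(k^3\binom{\kappa-1}{k-1}Z\bigr)$ one can build a data structure with the following guarantees.
\begin{itemize}
\item[(a)] It computes $F(A,\tau)$ in time $k^{O(1)}\log\log\log Z$ if $\tau$ is native to $A$, and in time $k^{O(1)}\log\log Z$ for every $\tau$.
\item[(b)] It stores lists of records, each sorted by time, of total length at most $\binom{\kappa-1}{k-1}Z$. Given native times $\beta\le\beta'$, it returns the records that match $A$ and have time in $[\beta,\beta')$ as disjoint contiguous segments of these lists, in time $k^{O(1)}\log\log Z$.
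\end{itemize}
The weights are only added and subtracted, in an order that does not depend on their values.
\end{theorem}

The \emph{budget} $\mu$ of a record is the size of its largest block. A block of $\pi_\sigma$ lies in at most $\binom{\kappa-1}{k-1}$ records of time $\sigma$, so
\begin{equation}\label{eq:budget}
\sum_{\text{records}}\mu\le\binom{\kappa-1}{k-1}Z .
\end{equation}
We will spend $O(k^3\mu)$ on each record.

\subsection{Bands and epochs}

Define $\theta_0=1$ and $\theta_{j+1}=\theta_j\cdot2^{\max\{1,\lfloor(\log\theta_j)/(4k)\rfloor\}}$. A class $x$ is in \emph{band} $j$ if $\theta_j\le|x|<\theta_{j+1}$. After $4k$ steps, $\log\theta_j$ grows by a factor of at least $1+1/(8k)$ per step. Hence the number of bands is $h=O(k\log\log Z)$. Also $\theta_{j+1}\le2\theta_j^{5/4}$.

The \emph{anchors} of a class $x$ in band $j$ are the minimal classes of band $j$ contained in $x$. There is at least one. They are disjoint and have size at least $\theta_j$, so there are fewer than $\theta_{j+1}/\theta_j$. This ratio is either $2$ or at most $\theta_j^{1/(4k)}$. In both cases $x$ has at most $|x|^{1/(4k)}$ anchors. For each tuple $\alpha=(\alpha_1,\dots,\alpha_k)$, let $L(\alpha)$ be the list of the records $(\sigma;x_1,\dots,x_k)$ in which every $\alpha_i$ is an anchor of $x_i$, sorted by time. A record is in at most $\mu^{1/4}$ lists.

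For each band met by the path from a point $a$ to its root, the first class of the path in that band is an \emph{entry class} of $a$. Fix one anchor of every entry class. The \emph{checkpoints} of $A$ are the birth times of the entry classes of its points, together with $M+1$. Thus a time $0<c\le M$ is a checkpoint exactly when $a_i[c-1]$ and $a_i[c]$ are in different bands for some $i$. There are at most $kh+1$ checkpoints, and all are native. Two consecutive checkpoints $c<c'$ bound an \emph{epoch} $[c,c')$. The \emph{list of the epoch} is $L(\alpha)$, where $\alpha_i$ is the fixed anchor of the entry class of $a_i$ in the band of $a_i[c]$.

\begin{lemma}\label{lem:epoch}
Let $\tau$ lie in the epoch $[c,c')$. The records that match $A$ and have time in $[\tau,c')$ are exactly the records of time at least $\tau$ in the list of the epoch.
\end{lemma}

\begin{proof}
For $\sigma\ge c$, the class $a_i[\sigma]$ contains $\alpha_i$. If also $\sigma<c'$, it is in the band of $\alpha_i$, so $\alpha_i$ is one of its anchors. This gives one inclusion.

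Conversely, let $(\sigma;x_1,\dots,x_k)$ be in $L(\alpha)$, with $\sigma\ge\tau$. The classes $x_i$ and $a_i[\sigma]$ both contain $\alpha_i$ and both belong to $\cP_\sigma$, so they are equal. Thus the record matches $A$. Every $a_i[\sigma]$ is still in the band of $\alpha_i$, so $\sigma<c'$.
\end{proof}

Call the total weight of these records the \emph{epoch sum} from $\tau$. It is the weight of a suffix of one list.

\subsection{Preprocessing}

Build the structure of Lemma~\ref{lem:names}. For each point, store its entry classes, with their birth times and fixed anchors, in an array. Store the nonempty lists $L(\alpha)$ in a dictionary, with their suffix sums.

\run{Finding a suffix.}
For an arbitrary $\tau$, we find the suffix in Lemma~\ref{lem:epoch} by predecessor search on the times in the list, in time $O(\log\log Z)$. If a record of time $\tau$ matches $A$, then it is the first record of the suffix. A dictionary keyed by list and time gives its position in time $O(1)$.

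It remains to treat $\tau=b(y)$ with $a_i\in y$. Then $y=a_i[\tau]$, so $y$ contains $\alpha_i$. The $i$th blocks $x_i$ of the records in $L(\alpha)$ also contain $\alpha_i$, so they form an increasing chain. A record has time at least $\tau$ if and only if $x_i\supseteq y$, that is, if and only if $|x_i|\ge|y|$. So we need successor search in the nondecreasing sequence of sizes $|x_i|$.

Write these sizes with $d$ digits in a base $r$ that is a power of two. Put their proper prefixes in a dictionary. For each such prefix and each next digit, store the first position whose size is at least the number obtained by padding with zeros. To search for $|y|$, find its longest stored prefix by binary search, and read the answer for its next digit. This is correct because either that digit is the last one or no size has the extended prefix. The search takes time $O(\log(d+1))$, and the structure costs $O(dr)$ per list element.

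If $\alpha_i$ is in band $j$, all sizes involved are below $\theta_{j+1}$. We take $d=2$ and $r=O(\sqrt{\theta_{j+1}})$. Then $r=O(\mu^{5/8})$ for every record in the list, and the search takes time $O(1)$. Thus, once the epoch is known, an epoch sum from a native time takes time $O(k)$.

\run{Stored states.}
Let $j^*$ be the least index with $\theta_{j^*}\ge\log\log Z$. As $\theta_j\ge2^j$, we have $j^*=O(\log\log\log Z)$. A record is \emph{large} if it has a block in a band $j\ge j^*$. The \emph{state} of $A$ at time $\tau$ consists of $\tau$ and the names of the classes in $A[\tau]$. It is computed in time $O(k)$. It determines $A[\sigma]$ for all $\sigma\ge\tau$, and hence determines $F(A,\tau)$.

For each large record, of time $\sigma$, let $A'$ be the tuple of left endpoints of its blocks. For every checkpoint $c$ of $A'$ with $\sigma<c\le M$, put the state of $A'$ at $c$ in a dictionary, with value $F(A',c)$. Compute these values by adding epoch sums, starting from the last epoch. We say that a checkpoint $c$ of a query $A$ is \emph{stored} if the state of $A$ at $c$ is in the dictionary. The checkpoint $M+1$ counts as stored, with value $0$.

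\subsection{Query}

To compute $F(A,\tau)$, find the epoch of $\tau$ by binary search in the $k$ arrays of entry classes. Then proceed as follows.
\begin{enumerate}
\item While $\tau\le M$ and all classes of $A[\tau]$ are in bands below $j^*$, add the epoch sum from $\tau$ to the answer and advance $\tau$ to the next checkpoint. If $\tau=M+1$, stop.
\item Find the first stored checkpoint $c^*>\tau$. To do so, run a binary search over the entry classes of each $a_i$ that are born after $\tau$, and take the earliest result, or $M+1$ if there is none.
\item Let $c$ be the checkpoint preceding $c^*$. Add the epoch sum from $\max\{\tau,c\}$ and the value stored for $c^*$.
\end{enumerate}
For part (b), apply Lemma~\ref{lem:epoch} to each epoch meeting $[\beta,\beta')$, and cut the first and last segments at $\beta$ and $\beta'$.

\subsection{Correctness}

\begin{lemma}
If a checkpoint of $A$ is stored, then so are all later checkpoints of $A$. If a large record of time $\sigma$ matches $A$, then the first checkpoint of $A$ after $\sigma$ is stored.
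\end{lemma}

\begin{proof}
Suppose $A[\tau]=A'[\tau]$. Then $A$ and $A'$ have the same classes at all later times. Hence they have the same checkpoints after $\tau$, and the same states there. For the first claim, take $\tau$ to be the stored checkpoint and $A'$ the tuple that stored it. For the second, take $\tau=\sigma$ and the tuple $A'$ of the matching record.
\end{proof}

The first claim justifies the binary searches in Step~2. After Step~1, every matching record of time $\sigma\ge\tau$ is large, because classes only grow. By the second claim, the first checkpoint after $\sigma$ is at least $c^*$, so $\sigma\ge c$. Thus no matching record has time in $[\tau,c)$, and Step~3 adds exactly $F(A,\tau)$.

\subsection{Running time}

The arrays of entry classes and the anchors take time $O(Z)$. A record is in at most $\mu^{1/4}$ lists and costs $O(k\mu^{5/8})$ in each, for a total of $O(k\mu)$. A large record also costs $O(k)$ for each of $O(kh)$ checkpoints. This is $O(k^3\log\log Z)=O(k^3\mu)$, since $\mu\ge\log\log Z$. The preprocessing bound and the total length of the lists follow from \eqref{eq:budget}.

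Step~1 visits at most $kj^*$ epochs. Steps~2 and~3 take time $O(k^2\log(h+1))$. Each epoch sum starts at a checkpoint or at the original $\tau$, so at most one starts at a time that is not native. This gives (a). Part (b) visits at most $kh$ epochs. This proves Theorem~\ref{thm:stab}.\qed

\subsection{A version with small space}

\begin{corollary}\label{cor:small}
Fix $k$ and $\kappa$. For every integer $1\le\delta\le\log n$ there is a data structure of $O((n+M2^{\delta(k+1)})\log n)$ words that computes $F(A,b(y))$ in time $O(\log(2+(\log n)/\delta))$, given a class $y$ containing a point of $A$.
\end{corollary}

\begin{proof}
Use the same construction with $\theta_j=2^{\delta j}$ and $j^*=0$. There are $h=\lfloor(\log n)/\delta\rfloor+1$ bands. Every record is large, and Step~1 is empty. The correctness proof does not depend on the thresholds. A class has fewer than $2^\delta$ anchors, so a record is in at most $2^{\delta k}$ lists. For successor search take $r=2^\delta$ and $d=h$. Each of the $O(M)$ records then takes space $O(2^{\delta(k+1)}h)$, and each point takes space $O(\log n)$. A query takes time $O(\log(h+1))$.
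\end{proof}

\section{Answering \ESat\ queries}\label{sec:sat}

We first count traces inside one coarsening system, and then correct for the other system.

\subsection{Traces in a coarsening system}

\begin{lemma}\label{lem:trace}
Suppose Theorem~\ref{thm:stab} has been applied for all arities up to $\min\{t,\kappa\}$. Given a set $S$ of $t$ points and a time $\tau_0$, one can list the sets $U_\tau\cap S$ that occur for $\tau\ge\tau_0$, each with the total weight of the times $\tau\ge\tau_0$ at which it occurs. The list may also contain sets of weight zero. This takes time $t^{O(1)}\binom{t}{\le\kappa}\log\log Z$.

The factor $\log\log Z$ improves to $\log\log\log Z$ if $\tau_0=0$, or if the points of $S$ lie in distinct blocks of $\pi_{\tau_0}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the singletons of $S$ and their pairwise lowest common ancestors, where these exist. It is a forest under inclusion, with fewer than $2t$ nodes. A node $y\in\Sigma$ is \emph{alive} from time $b(y)$ until just before the birth of its parent in $\Sigma$, or until just before $M+1$ if it has none. Let $\Sigma_\tau$ be the set of nodes alive at time $\tau$.

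Each class $x\in\cP_\tau$ meeting $S$ contains exactly one node of $\Sigma_\tau$, namely the lowest common ancestor of $x\cap S$. These are all the nodes of $\Sigma_\tau$. The size of $\Sigma_\tau$ drops whenever the set changes, so there are at most $t$ different sets $\Sigma_\tau$. Define the \emph{pattern} of time $\tau$ as
\[
Y_\tau=\{y\in\Sigma_\tau:y\subseteq U_\tau\}.
\]
Then $|Y_\tau|\le\kappa$ and $U_\tau\cap S=S\cap\bigcup Y_\tau$. So it suffices to find the total weight of each pattern.

Let $\cY$ be the family of the sets of at most $\kappa$ nodes that are contained in some $\Sigma_\tau$. It is closed under subsets, contains all patterns, and has size at most $t\binom{t}{\le\kappa}$. For $Y\in\cY$, let $G(Y)$ be the weight of the times $\tau\ge\tau_0$ with $Y\subseteq Y_\tau$. The value $G(\emptyset)$ is a suffix sum of the weights.

For $Y\ne\emptyset$, let $[\beta,\beta')$ be the period in which all nodes of $Y$ are alive. Let $A_Y$ consist of one point of $S$ from each node of $Y$. During this period these points lie in distinct classes of $\cP_\tau$. Hence
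\begin{equation}\label{eq:pattern}
Y\subseteq Y_\tau\quad\Longleftrightarrow\quad\tau\in[\beta,\beta')\text{ and a record of time $\tau$ matches }A_Y .
\end{equation}
At most one record of each time matches $A_Y$, so
\[
G(Y)=F(A_Y,\max\{\beta,\tau_0\})-F(A_Y,\max\{\beta',\tau_0\}).
\]
Both $\beta$ and $\beta'$ are native to $A_Y$, since each is $M+1$ or the birth time of a node of $\Sigma$ above a point of $A_Y$. In the two special cases of the lemma, $\tau_0$ is native as well.

Finally, apply M\"obius inversion. For each $y\in\Sigma$ in turn, and each $Y\not\ni y$ with $Y\cup\{y\}\in\cY$, subtract $G(Y\cup\{y\})$ from $G(Y)$. This is the usual inversion over all subsets of $\Sigma$, in which the entries outside $\cY$ are zero throughout. It leaves in $G(Y)$ the weight of the times $\tau\ge\tau_0$ with $Y_\tau=Y$. It takes time $t^{O(1)}|\cY|$ if $\cY$ is kept in a trie.
\end{proof}

\subsection{Counting and sampling}\label{sec:count}

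\run{Preprocessing.}
Compute a coarsening representation, and prefix sums of the edge weights. Apply Theorem~\ref{thm:stab} to the system over $V$. For fixed $t$, use the arities $k\le\min\{t,\ke\}$, at a total cost of $O(\sH\ke^{t-1})$. For formulas of arbitrary length, use all arities $k\le\ke$, at a total cost of $O(\ke^32^{\ke}\sH)$.

\run{Counting.}
Let $S$ be the set of vertices occurring in $\varphi$. For $X\subseteq S$, let $\varphi(X)\in\{0,1\}$ be the value of $\varphi$ on the indicator vector of $X$. By (R1),
\[
e\cap S=(U(e)\cap S)\cup\{v\in S:e\in U(v)\}.
\]
The families $\pi(v)$, $v\in S$, contain at most $t\kv$ intervals of $E$ in all. Their endpoints cut their union into at most $2t\kv$ intervals, which we call \emph{pieces}. Outside the pieces, $e\cap S=U(e)\cap S$. By (R2) a piece lies in one group, so both $e\cap S$ and $U(e)\cap S$ are constant on it. We find the pieces and these two sets in time $O(t^2\kv)$, by merging sorted lists and using Lemma~\ref{lem:names}.

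The answer is
\begin{equation}\label{eq:answer}
\sum_\tau w_\tau\,\varphi(U_\tau\cap S)+\sum_{\text{pieces }I}w(I)\bigl(\varphi(e_I\cap S)-\varphi(U(e_I)\cap S)\bigr),
\end{equation}
where $e_I$ is any edge of $I$. Lemma~\ref{lem:trace} with $\tau_0=0$ gives the first sum. This proves both counting bounds.

\run{Sampling.}
Let $W(j)$ be the weight of the solutions among the edges $j,\dots,m$. We compute it by restricting \eqref{eq:answer} to these edges. The groups after that of $j$ are handled by Lemma~\ref{lem:trace}, and the group of $j$ is handled directly. For the second sum, compute suffix sums over the pieces once, and then use binary search.

If $W(1)>0$, draw a uniform integer $\rho\in[W(1)]$ and find the largest $j$ with $W(j)\ge\rho$ by binary search. This returns each solution with probability proportional to its weight. It needs $O(\log m)$ evaluations of $W$. The searches among the pieces fit in the claimed bounds, because $\log m\log\kv=O(\kv+\log m\log\log m)$.

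This proves both sampling bounds and completes the proof of Theorem~\ref{thm:any}. With unit weights, trying $\rho=1,2,\dots$ lists the solutions with the same bound on the delay.

\subsection{Listing with fixed query size}\label{sec:list}

In this subsection $t$ is fixed. Consider a list of increasing times, and abbreviate by $\pi_i$ and $U_i$ the blocks of its $i$th time and their union. Let $\nxt(i,D)$ be the least $j\ge i$ with $U_j\cap D=\emptyset$, or $\infty$ if there is none.

\begin{lemma}\label{lem:skip}
Fix $q\ge0$. One can preprocess the list so that $\nxt(i,D)$ takes time $O(1)$ whenever $|D|\le q$. The cost for position $i$ is $O(1+|\pi_i|\,\ke^{q-1})$.
\end{lemma}

\begin{proof}
For each $i$ we build a tree of depth at most $q$. Its nodes are pairs $(B,j)$, where $B$ is a set of points, and its root is $(\emptyset,i)$. A node $(B,j)$ of depth less than $q$ with $j<\infty$ has a child for each $x\in\pi_j$. This child is $(B',\nxt(j,B'))$, where $B'=B\cup\{\min x\}$. The size of the tree is within the stated bound.

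To answer a query, start at the root. At a node $(B,j)$, return $j$ if $j=\infty$ or $U_j\cap D=\emptyset$. Otherwise, pick $v\in U_j\cap D$ and move to the child for the block $x$ containing $v$. Each step takes time $O(1)$ by Lemma~\ref{lem:names}.

Let $D'\subseteq D$ be the set of points picked so far. We claim that $j=\nxt(i,D')$, and that for all $j'\ge j$ the set $U_{j'}$ meets $B$ exactly when it meets $D'$. This is clear at the root. It is preserved by a step, because \eqref{eq:C} implies that for $j'\ge j$ the set $U_{j'}$ contains both or neither of $v$ and $\min x$. Since $U_j$ misses $D'$, each step picks a new point. So the search stops within $q$ steps, and it returns $\nxt(i,D)$.

Build the trees in decreasing order of $i$. As $\min x\in U_j$, we have $\nxt(j,B')=\nxt(j+1,B')$. This is a query to a tree that is already built, or is $\infty$ at the end of the list.
\end{proof}

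\run{Preprocessing.}
Apply Lemma~\ref{lem:skip} with $q=t-k$ to every stored list of arity $k$. These lists have total length $O(\sH\ke^{k-1})$, and each position costs $O(\ke^{t-k})$. Apply it also with $q=t$ to the list of all times, where $\sum_\tau|\pi_\tau|=O(\sH)$. The total cost is $O(\sH\ke^{t-1})$.

\run{Query.}
We first build a generator for the times $\tau$ with $\varphi(U_\tau\cap S)=1$. In the notation of Lemma~\ref{lem:trace}, consider each of the $O(1)$ sets $Y\in\cY$ with $\varphi(S\cap\bigcup Y)=1$. Put $D=S\setminus\bigcup Y$, so that $|D|\le t-|Y|$. A time $\tau$ has pattern $Y$ exactly when $Y\subseteq Y_\tau$ and $U_\tau\cap D=\emptyset$.

By \eqref{eq:pattern} and Theorem~\ref{thm:stab}(b), the times with $Y\subseteq Y_\tau$ form $O(\log\log\sH)$ list segments. For $Y=\emptyset$ they form the list of all times. During setup, call $\nxt$ once on each segment and discard the segments with no time of pattern $Y$. After this, Lemma~\ref{lem:skip} generates each required time exactly once, in time $O(1)$.

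Call a group \emph{touched} if it contains a piece. There are at most $t\kv$ touched groups, and we mark them in a scratch array. The solutions in touched groups form $O(\kv)$ intervals, which we find during setup and output first. The remaining solutions are the edges of the untouched groups produced by the generator.

To hide the time spent on touched groups, run the generator for $t\kv+1$ steps during setup, and put the untouched groups in a queue. Run one more step whenever a group leaves the queue. The queue cannot become empty before the generator is exhausted, so the delay is constant. This completes the proof of Theorem~\ref{thm:main}.

\run{Derandomization.}
The peeling process has a deterministic implementation in time $O(\sH\log^{1.5}\sH)$~\cite[Section 2]{BCFPS}. The rest of the preprocessing uses randomness only in dictionaries. Sorting and the deterministic dictionaries of~\cite{HMP} replace these at the cost of a factor $O(\log\sH)$ in construction time, with the same lookup time.

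\section{Answering \VN\ queries}\label{sec:neigh}

Fix a coarsening representation. As in~\cite{BCFPS}, split $N(v)$ into
\[
N_0(v)=\{u:U(u)\cap U(v)\ne\emptyset\}\qquad\text{and}\qquad N_1(v)=N(v)\setminus N_0(v).
\]
Both relations are symmetric. By (R2), a block of vertices is either contained in $N_0(v)$ or disjoint from it. We can tell which in time $O(\kv)$, by merging two sorted lists of intervals.

\subsection{Computing $N_1(v)$}

\begin{lemma}\label{lem:N1}
In time $O(\kv\ke\sH)$ one can write every $N_1(v)$ as a list of disjoint nonempty segments of stored arrays.
\end{lemma}

\begin{proof}
Consider the forest of classes over $V$, and let $\rt(v)$ be the root above $v$. Among the blocks in $\bigcup_{e\ni v}\pi(e)$, keep the maximal ones. Let $Q(v)$ consist of those that lie to the right of $\rt(v)$ and are disjoint from $N_0(v)$. There are $O(\ke\sH)$ pairs of a vertex and a block to consider. One radix sort and a sweep find the maximal blocks for all $v$, and each test costs $O(\kv)$. For each block $y$, store the array $Q^{-1}(y)=\{u:y\in Q(u)\}$.

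We claim that the part of $N_1(v)$ to the right of $\rt(v)$ is the disjoint union of the blocks in $Q(v)$. These blocks lie in $N_1(v)$ by (R1). Conversely, let $u\in N_1(v)$ be to the right of $\rt(v)$, and let $e$ contain $u$ and $v$. If $e\in U(u)$, then (R3) gives $e\in U(v)$, contradicting $u\notin N_0(v)$. So $u\in U(e)$. The maximal block containing $u$ is in another tree than $v$ and is not contained in $N_0(v)$. Hence it belongs to $Q(v)$.

By symmetry, the part of $N_1(v)$ to the left of $\rt(v)$ is the disjoint union of the arrays $Q^{-1}(y)$ over the blocks $y\ni v$. There are $O(\sH)$ such pairs $(v,y)$ in all.

It remains to consider $\rt(v)$, which lies in one group. If $U(v)\ne\emptyset$, then $\rt(v)\subseteq N_0(v)$. If $U(v)=\emptyset$ and $\rt(v)$ is a block, then $\rt(v)\subseteq N_1(v)$. Otherwise $v$ lies in no edge.
\end{proof}

Store prefix sums of the weights for every array and every list of segments. We can then count $N_1(v)$ in time $O(1)$, list it with constant delay, and sample from it in time $O(\log\sH)$.

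\subsection{Counting $N_0(v)$}

We use the coarsening system over $E$. It has width $\kv$, and its times are the vertex groups. Apply Theorem~\ref{thm:stab} for all arities. Define a matrix $T$ by $T[\tau,\sigma]=1$ if $\sigma\ge\tau$ and $U_\sigma\cap U_\tau\ne\emptyset$, and $T[\tau,\sigma]=0$ otherwise. For a vertex $v$ in group $\tau$,
\begin{equation}\label{eq:N0}
w(N_0(v))=(Tw)_\tau+(T^\top w)_\tau-T[\tau,\tau]\,w_\tau .
\end{equation}

Let $S_\tau$ contain one point from each block of $\pi_\tau$. For $\sigma\ge\tau$, property \eqref{eq:C} shows that $U_\sigma$ meets $U_\tau$ exactly when it meets $S_\tau$. So $(Tw)_\tau$ is the total weight of the nonempty sets returned by Lemma~\ref{lem:trace} for $S=S_\tau$ and $\tau_0=\tau$. The second special case of that lemma applies. Including the preprocessing, we obtain all of $Tw$ in time
\[
\kv^{O(1)}2^{\kv}(\sH+n\log\log\log\sH).
\]

This computation only adds and subtracts weights, in an order that does not depend on their values. Recording these operations gives a straight-line program for the linear map $T$. By the transposition principle~\cite[Chapter 13]{BCS}, a program of $s$ additions and subtractions for a map with $p$ inputs and outputs yields one of length $O(s+p)$ for the transposed map. Concretely, place $w$ at the outputs and zero elsewhere. Process the instructions in reverse order, replacing $z\gets x\pm y$ by the updates $x\gets x+z$ and $y\gets y\pm z$. The inputs then hold $T^\top w$. The final values fit in a word, so arithmetic modulo the word range suffices.

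Equation \eqref{eq:N0} and Lemma~\ref{lem:N1} now give $w(N(v))$ for every $v$. We store these values in a table.

\subsection{Listing and sampling}

For a block $y$ of edges, let $\own(y)$ be the nonempty list of the vertices $u$ with $y\in\pi(u)$. Concatenate these lists in preorder of the forest of classes over $E$. The total length is $O(\sH)$.

Let $\Gamma(v)$ be the multiset consisting of $N_1(v)$ and one copy of $\own(y)$ for each pair of intersecting blocks $(x,y)$ with $x\in\pi(v)$. Its underlying set is $N(v)$. The multiplicity of $u\in N_0(v)$ is the number of intersecting pairs in $\pi(v)\times\pi(u)$. This is at most $2\kv$, since both are families of at most $\kv$ disjoint intervals, and it is computed in time $O(\kv)$. For a fixed $x$, the blocks $y\subseteq x$ contribute one segment of the concatenation. The other blocks that meet $x$ are its proper ancestors.

\run{Listing.}
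We can generate $\Gamma(v)$ in time $O(1)$ per element. Mark the elements seen in a scratch array, and put the new ones in a queue. The first $2\kv i$ elements include at least $i$ distinct vertices. So we can output one vertex after every $2\kv$ elements, and empty the queue at the end. This is the buffering technique of~\cite{CK}.

\run{Sampling.}
Store prefix sums for the concatenation. For every point of $E$, also store its path to the root with prefix sums of the weights $w(\own(y))$. This takes time and space $O(\sH)$. We can now draw from $\Gamma(v)$ proportionally to weight in time $O(\kv+\log\sH)$: choose one of its $O(\kv)$ parts, and then use binary search.

As in~\cite{KLM}, accept the drawn vertex with probability one over its multiplicity, and otherwise repeat. An accepted vertex has the required distribution, and the expected number of trials is at most $2\kv$. This completes the proof of Theorem~\ref{thm:neigh}.

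\section{Lower bounds and the optimal trade-off}\label{sec:lb}

In the \emph{colored predecessor} problem we store a set of keys, each red or blue. A query asks for the color of the largest key not exceeding a given integer. We use the following case of the trade-off of P\u{a}tra\c{s}cu and Thorup.

\begin{theorem}[\cite{PT06}]\label{thm:PT}
Consider colored predecessor search on $K$ keys of $2\log K$ bits, in the cell-probe model with cells of $O(\log K)$ bits. A data structure with $s\ge K$ cells and deterministic queries needs
\[
\Omega\Bigl(\log\Bigl(2+\frac{\log K}{\log(s/K)+\log\log K}\Bigr)\Bigr)
\]
probes.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
\emph{Upper bound.} Run the counting algorithm of Section~\ref{sec:count}, with Corollary~\ref{cor:small} in place of Theorem~\ref{thm:stab} and with $\delta=\max\{1,\lfloor\gamma/(t+1)\rfloor\}$. That algorithm evaluates $F$ only at birth times and at $M+1$, and does so $O(1)$ times. We have $2^{\delta(t+1)}=O(2^\gamma)$ and $\delta=\Omega(\gamma)$. All its other structures take space $O(n\log n+m)$.

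\emph{Lower bound.} Let $K$ be a power of two, and identify the integers of $2\log K$ bits with $[K]\times[K]$ in lexicographic order. The queries with a red predecessor form at most $K$ intervals. Cut these into at most $2K$ intervals, each with a constant first coordinate. Cut those in turn into $O(K\log K)$ sets $\{i\}\times I$, where $I$ is a dyadic interval.

Take vertices $c_1,\dots,c_K$ and $u_1,\dots,u_K$. For each set $\{i\}\times I$, create the edge
\[
\{c_i\}\cup\{u_j:j\in I\}.
\]
Then $n=2K$ and $m=O(K\log K)$. The query $(i,j)$ has a red predecessor if and only if $c_i$ and $u_j$ lie in a common edge.

This hypergraph is $2$-bidegenerate. Consider a nonempty submatrix without twins. If it has no columns, it has a row with no ones. Otherwise, take a column whose interval $I$ is shortest. The interval of every other column contains $I$ or is disjoint from it. Hence all surviving rows $u_j$ with $j\in I$ are equal, so there is at most one. The chosen column therefore has at most two ones.

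A data structure for \ADJ\ with $(n+m)2^\gamma\log^{O(1)}n$ cells thus solves colored predecessor search with $s=K2^\gamma\log^{O(1)}K$. By Theorem~\ref{thm:PT} it needs
\[
\Omega\Bigl(\log\Bigl(2+\frac{\log n}{\gamma+\log\log n}\Bigr)\Bigr)
\]
probes. If $\gamma\ge\log\log n$, this is the claimed bound. Otherwise both bounds are $\Theta(\log\log n)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADGLR} C. Awofeso, P. G. Drange, P. Greaves, O. Lachish, F. Reidl. Efficient trace frequency queries in sparse graphs. arXiv:2511.22289.
\bibitem{BFC} M. A. Bender, M. Farach-Colton. The LCA problem revisited. LATIN 2000.
\bibitem{BCF} M. Bressan, S. Clemente, G. Fumagalli. Counting hypergraphlets via color coding: a quadratic barrier and how to break it. arXiv:2604.08278.
\bibitem{BCFPS} M. Bressan, S. Clemente, G. Fumagalli, D. Paul-Pena, C. Seshadhri. The power of bidegeneracy for hypergraph data structures. arXiv:2611.04900.
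\bibitem{BHM} K. Bringmann, T. Husfeldt, M. Magnusson. Multivariate analysis of orthogonal range searching and graph distances. Algorithmica, 2020.
\bibitem{BCS} P. B\"urgisser, M. Clausen, M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{CK} N. Carmeli, M. Kr\"oll. On the enumeration complexity of unions of conjunctive queries. PODS 2019.
\bibitem{DGMR} P. G. Drange, P. Greaves, I. Muzi, F. Reidl. Computing complexity measures of degenerate graphs. IPEC 2023. arXiv:2308.08868.
\bibitem{FKS} M. L. Fredman, J. Koml\'os, E. Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. J. ACM, 1984.
\bibitem{HMP} T. Hagerup, P. B. Miltersen, R. Pagh. Deterministic dictionaries. J. Algorithms, 2001.
\bibitem{IL} J. Iacono, S. Langerman. Dynamic point location in fat hyperrectangles with integer coordinates. CCCG 2000.
\bibitem{KLM} R. M. Karp, M. Luby, N. Madras. Monte-Carlo approximation algorithms for enumeration problems. J. Algorithms, 1989.
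\bibitem{KS} W. Kazana, L. Segoufin. Enumeration of first-order queries on classes of structures with bounded expansion. PODS 2013.
\bibitem{PT06} M. P\u{a}tra\c{s}cu, M. Thorup. Time-space trade-offs for predecessor search. STOC 2006. arXiv:cs/0603043.
\bibitem{PT14} M. P\u{a}tra\c{s}cu, M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. FOCS 2014.
\bibitem{PSZ} Mi. Pilipczuk, M. Soko{\l}owski, A. Zych-Pawlewicz. Compact representation for matrices of bounded twin-width. STACS 2022.
\bibitem{SV} V. Srinivasan, G. Varghese. Fast address lookups using controlled prefix expansion. ACM Trans. Comput. Syst., 1999.
\bibitem{WVTP} M. Waldvogel, G. Varghese, J. Turner, B. Plattner. Scalable high speed IP routing lookups. SIGCOMM 1997.
\bibitem{Wil} D. E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. Inform. Process. Lett., 1983.
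\end{thebibliography}

\end{document}
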